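\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Note*}{Note}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{On the Costin--Costin--Ogle--Bevis theorem\\ for spherical harmonic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical harmonic expansion (SHE) of the potential of a planet converges outside the Brillouin sphere. A theorem of Costin, Costin, Ogle and Bevis states that it converges nowhere below that sphere, except for a set of data of infinite codimension, and gives the large order behavior of the coefficients. We give a short proof, based on an exact integral for the Legendre polynomials, dominated convergence, and a lacunary sum of bump functions. The asymptotic formula is false under the hypotheses originally printed. We prove it, for the whole original range of exponents, after three corrections, and show by examples that none of them can be omitted.
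\end{abstract}

\section{Introduction and overview of the results}

Whether the SHE of a planet converges below the Brillouin sphere is an old question in geodesy. Costin, Costin, Ogle and Bevis \cite{CCOB} studied it for planets with one highest peak. Their main result, \cite[Theorem 1]{CCOB}, is stated in terms of a function $g$, which describes the density at the surface, and a function $h$, the deviation of the peak from a parabola. Part 1 says that convergence below the sphere is exceptional. Part 2 is an asymptotic formula for the coefficients.

A density result for continuous planets is proved in \cite{OCB}. The recent paper \cite{CCDDO} obtains sharp coefficient bounds for bounded densities and extends the analyticity criterion of \cite[Theorem 2]{CCOB}. We know of no second proof of \cite[Theorem 1]{CCOB}.

Theorem \ref{T} below is that theorem, with the same exponents and constants. It is not a verbatim copy, because part 2 is false as printed.\footnote{All references are to the arXiv version of \cite{CCOB}.} We make three corrections, and \S\ref{App} gives a counterexample for each.
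\begin{enumerate}
\item[(a)] The functions $g,h$ do not determine the density beneath the surface, which in \cite{CCOB} is replaced by its surface value. We state an assumption that permits this.
\item[(b)] In part 2, $g$ must not vanish too fast at the peak. This follows from the original hypotheses unless the complex constant $a_0$ in the formula lies on one of two lines.
\item[(c)] The factor $1+o(1)$ in the formula belongs inside the real part.
\end{enumerate}

The proof, in \S\ref{Pf}, has three steps. Stieltjes' integral for $P_n$ localizes the coefficients with an exponentially small error; it replaces Watson's lemma and the asymptotics of $P_n$. One application of dominated convergence then gives both the leading terms and their independence of the cutoff, with no splitting into $n$-dependent ranges. Finally, one explicit family of perturbations proves part 1. It uses no asymptotic formula, and replaces the limit functionals, the inverse limit of Banach spaces and the appendix of \cite{CCOB}. Section \ref{High} has no counterpart in \cite{CCOB}: it estimates the higher powers of $h$, which are discarded there.

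The idea of pairing $\hat f$ with a Gaussian centered at frequency $-n$ is taken from \cite{CCOB}. The perturbations form a classical gliding hump, used as a probe in the sense of \cite{HSY}, and meagreness follows by the argument of Piccard and Pettis \cite{Pettis}. The classes in \S\ref{High} are a variant of Bony's two-microlocal spaces. We invert in them by Wiener's localization method; see \cite{GK} for general results of this kind.

\section{Notations}

We follow \cite{CCOB}. The planet is compact, its density $\rho$ is bounded, and $r_M(\theta)$ is its largest radius at colatitude $\theta$. The Brillouin radius is $R=\max r_M$. Extend $\rho$ by zero and put $v(r,\theta)=-G\int_0^{2\pi}\rho(r,\theta,\lambda)\,d\lambda$. The SHE along the polar axis is $\sum_{n\ge0}C_nz^{-n-1}$, where
\begin{equation}\label{Cn}
C_n=\int_0^\pi\sin\theta\,P_n(\cos\theta)\int_0^{r_M(\theta)}r^{n+2}v(r,\theta)\,dr\,d\theta .
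\end{equation}
Define $F$ and $g$ by
\[
r_M(\theta)=Re^{-F(\theta)},\qquad g(\theta)=\sqrt{\sin\theta}\;v(r_M(\theta),\theta).
\]

We write $A\lesssim B$ for $A\le\mathrm{const}\cdot B$, $\mathcal S$ for the Schwartz space, and $\hat f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,dx$. For $\gamma>1$, $\HH_\gamma$ is the Banach space of (bounded, continuous) functions with
\[
\|f\|_\gamma=\sup_k\,(1+|k|)^\gamma|\hat f(k)|<\infty .
\]

\subsection{Assumptions on the planet}\label{Ass}

As in \cite{CCOB}, $r_M$ attains the value $R$ at a single angle $\theta_0\in(0,\pi)$. Thus $F$ is bounded away from zero outside each neighborhood of $\theta_0$. From now on $F$ and $g$ are regarded as functions of $x=\theta-\theta_0$, and Fourier transforms are taken in $x$.

For correction (a), we assume that for small $s\ge0$ and small $x$
\begin{equation}\label{prof}
v(r_M(\theta)e^{-s},\theta)=v(r_M(\theta),\theta)\,p(s,x),\qquad p(s,x)\to1\ \text{ as }(s,x)\to(0,0).
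\end{equation}
We call $p$ the \emph{profile}. It exists, for instance, if $v$ restricted to $r\le r_M(\theta)$ is continuous and nonzero at the peak. The profile is \emph{smooth} if it is a $C^\infty$ function of $s$, $x$ and $F(x)$. This is so if near the peak $v=v_1(\theta)v_2(r,\theta)$, with $v_1$ arbitrary and $v_2$ smooth and positive. The calculation in \cite{CCOB} corresponds to $p\equiv1$.

\section{Results}

Assume that near $x=0$
\begin{equation}\label{F}
F(x)=cx^2+h(x),\qquad c>0,\quad h(x)=O(|x|^\beta),\quad\beta>2 .
\end{equation}
Decreasing $\beta$ only weakens this assumption, so we take $\beta\le3$. Let $\phi$ be a smooth cutoff with small support, equal to $1$ near $0$, and assume that
\begin{equation}\label{H}
f_0:=\phi g\in\HH_{\beta_0},\qquad f_1:=\phi hg\in\HH_{\beta_1},\qquad\beta_0>1,\quad\beta_1>2 .
\end{equation}
Then $(f_0,f_1)$ belongs to the Banach space $X$ of pairs of real functions with finite norm
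\[
\|f_0\|_{\beta_0}+\|f_1\|_{\beta_1}+\sup_{x\ne0}|x|^{-\beta}|f_1(x)| .
\]
Call a pair in $X$ \emph{admissible} if $f_1=hf_0$ near $0$ for some $h=O(|x|^\beta)$. The admissible pairs include the open dense set where $f_0(0)\neq0$.

Since $C_n$ is not linear in $h$, we need a notion of codimension for arbitrary sets. A set $\EE\subset X$ has \emph{infinite codimension} if there is an infinite-dimensional linear subspace $Y\subset X$ each of whose translates meets $\EE$ in at most one point. For a linear subspace $\EE$ this is the usual notion.

\begin{Theorem}\label{T}
Assume \S\ref{Ass}, \eqref{F} and \eqref{H}, and let $\beta_m=\min\{\beta_0,\beta_1-1\}$.
\begin{enumerate}
\item For each $\theta_0$, $c$ and $p$ there is a meagre set $\EE\subset X$ of infinite codimension with the following property. If $(f_0,f_1)\notin\EE$, then
\begin{equation}\label{limsup}
\limsup_{n\to\infty}R^{-n}n^{\frac32+\beta_m}|C_n|\ne0,
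\end{equation}
and the domain of convergence of the SHE is exactly $\{z\in\CC:|z|\ge R\}$.

\item Suppose that
\begin{equation}\label{lim}
\lim_{k\to+\infty}k^{\beta_0}\hat f_0(-k)=a_0\ne0,\qquad\lim_{k\to+\infty}k^{\beta_1}\hat f_1(-k)=a_1\ne0 .
\end{equation}
These limits are then the same for all cutoffs of sufficiently small support. Suppose also that the profile is smooth and that
\begin{equation}\label{ND}
|g(x)|\gtrsim|x|^{\beta_0-1}\quad\text{near }x=0 .
\end{equation}
Then, unless $\beta_0=\beta_1-1$ and $a_0=a_1$,
\begin{equation}\label{asym}
C_n=2\,\frac{R^{n+3}}{n^{3/2}}\,\Re\left[e^{-i\pi/4}e^{i(n+1/2)\theta_0}\left(\frac{a_0}{n^{\beta_0}}-\frac{a_1}{n^{\beta_1-1}}\right)(1+o(1))\right].
\end{equation}
\end{enumerate}
\end{Theorem}

The proof occupies \S\ref{Pf} and \S\ref{High}.

\begin{Note*}
\begin{enumerate}
\item Condition \eqref{ND} holds if $g$, or one of its derivatives of order less than $\beta_0-1$, is nonzero at the peak. It also holds whenever $a_0\notin e^{\pm i\pi\beta_0/2}\,\RR$; see \S\ref{Further}.
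\item If the assumptions on the profile are dropped from part 2, the case $p\equiv1$ still decides the matter. Formula \eqref{asym} holds if and only if replacing $v$ by its surface value changes $C_n$ by $o(R^nn^{-3/2-\beta_m})$.
\item The set $\EE$ is Borel and meets each line in a fixed direction at most once. Hence it also has ``probability zero'' in the sense of \cite{HSY}.
\end{enumerate}
\end{Note*}

\section{Proof of Theorem \ref{T}}\label{Pf}

Put
\[
N=n+3,\qquad\omega_n=e^{-i\pi/4}e^{i(n+1/2)\theta_0},\qquad D_n=\sqrt{\pi/2}\;n^{3/2}R^{-N}C_n .
\]
We take $\delta>0$ so small that, for $|x|\le\delta$ and $0\le s\le\delta$, we have $0<\theta<\pi$, $\phi=1$, $|h|\le cx^2/2$, and \eqref{prof} holds with $p$ bounded.

\subsection{Two general lemmas}

\begin{Lemma}\label{L1}
There are smooth functions $A_n$, depending only on $\theta_0$ and converging with all derivatives to $e^{ix/2}$ on $[-\delta,\delta]$, such that $D_n$ differs by an exponentially small amount from
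\begin{equation}\label{In}
I_n=\Re\left[\omega_n\int_{-\delta}^\delta f_0\,e^{-NF}e^{inx}A_n\,p_n\,dx\right],\qquad p_n(x)=n\int_0^\delta e^{-Ns}p(s,x)\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
Stieltjes' formula \cite[\S8.5]{Szego} states that, for $0<\theta<\pi$ and with principal square roots,
\[
P_n(\cos\theta)=\frac2\pi\,\Im\int_0^1\frac{e^{i(n+1)\theta}\,t^n\,dt}{\sqrt{1-t}\,\sqrt{1-te^{2i\theta}}} .
\]
Factoring $1-e^{2i\theta}=2\sin\theta\,e^{i(\theta-\pi/2)}$ out of the second root gives
\[
\sqrt{\sin\theta}\,P_n(\cos\theta)=\sqrt{\frac2{\pi n}}\,\Re\left[\omega_ne^{inx}A_n\right],\qquad
A_n=e^{ix/2}\int_0^1\frac{\sqrt{n/\pi}\;t^n(1-t)^{-1/2}\,dt}{\sqrt{1-\frac12(1-t)(1-i\cot\theta)}} .
\]
The measure in the numerator converges weakly to the unit mass at $t=1$. The denominator is smooth, has no zeros, and equals $1$ at $t=1$. This proves the claim about $A_n$. Now substitute $r=Re^{-F-s}$ in \eqref{Cn}. The region where $s>\delta$ or $|x|>\delta$ contributes an exponentially small amount to $D_n$, and the rest is $I_n$.
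\end{proof}

Given a sequence $\psi_n\to\psi$ in $\mathcal S$, write
\[
W_n(f)=\int f(x)\,e^{inx}\,\psi_n(\sqrt n\,x)\,dx .
\]

\begin{Lemma}\label{L2}
If $f\in\HH_\gamma$ has compact support, then $W_n(f)=O(n^{-\gamma})$. If moreover $k^\gamma\hat f(-k)\to a$ as $k\to+\infty$, then $n^\gamma W_n(f)\to\sqrt{2\pi}\,a\,\psi(0)$.
\end{Lemma}

\begin{proof}
By Fourier inversion,
\[
n^\gamma W_n(f)=\int n^\gamma\hat f(-n-\sqrt n\,\xi)\,\hat\psi_n(\xi)\,d\xi .
\]
Since $\sqrt n\,|\xi|\le(n+\xi^2)/2$, we have $n\le(2+\xi^2)(1+|n+\sqrt n\,\xi|)$. The factor multiplying $\hat\psi_n$ is therefore bounded by $\|f\|_\gamma(2+\xi^2)^\gamma$. In the second case it tends to $a$ for each $\xi$, and dominated convergence applies.
\end{proof}

\subsection{Proof of Theorem \ref{T}, part 2}

The proof of Lemma \ref{L2} works equally for real $n\to\infty$ with $\psi(x)$ in place of $\psi_n(\sqrt n\,x)$. It then says that $k^\gamma\widehat{\psi f}(-k)\to a\psi(0)$. Taking for $\psi$ any cutoff supported where $\phi=1$ shows that $a_0$ and $a_1$ do not depend on the cutoff.

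Write the smooth profile as $p(s,x)=\sigma(s,x,h(x))$. Then $e^{-Nh}A_np_n=B_n(x,nh(x))$, where
\[
B_n(x,u)=e^{-Nu/n}A_n(x)\;n\int_0^\delta e^{-Ns}\sigma(s,x,u/n)\,ds .
\]
These functions converge to $e^{-u}e^{ix/2}\sigma(0,x,0)$, locally uniformly with all derivatives. Insert in \eqref{In} a smooth cutoff supported in $(-\delta,\delta)$, at an exponentially small cost, and expand $B_n$ in powers of $u$ up to order $J-1$. The remainder is $O(|nh|^Je^{N|h|})$, so its contribution is at most a constant times
\[
\int(n|x|^\beta)^Je^{-cnx^2/2}\,dx=O(n^{-J(\beta/2-1)}).
\]
For a large fixed $J$ we obtain
\begin{equation}\label{exp}
D_n=\Re\Big[\omega_n\sum_{j<J}n^j\,W_n^{(j)}(h^jf_0)\Big]+o(n^{-\beta_m}),
\end{equation}
where $W_n^{(j)}$ is $W_n$ for a sequence converging in $\mathcal S$ to $(-1)^je^{-cy^2}/j!$. By Lemma \ref{L2}, the terms $j=0$ and $j=1$ of the sum add up to
\begin{equation}\label{main}
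\sqrt{2\pi}\left(a_0n^{-\beta_0}-a_1n^{1-\beta_1}\right)+o(n^{-\beta_m}).
\end{equation}
The other terms are $o(n^{-\beta_m})$ by Proposition \ref{P} below. Unless $\beta_0=\beta_1-1$ and $a_0=a_1$, the modulus of \eqref{main} is $\gtrsim n^{-\beta_m}$, and \eqref{asym} follows.\qed

\subsection{Proof of Theorem \ref{T}, part 1}\label{Part1}

For an admissible pair $f=(f_0,f_1)$, define $I_n(f)$ by \eqref{In}, with $h=f_1/f_0$ (and $h=0$ where $f_0=0$). The choice of a small $\delta$ affects only exponentially small terms. Let $\EE$ be the set of admissible pairs with $I_n(f)=o(n^{-\beta_m})$. By Lemma \ref{L1}, \eqref{limsup} holds outside $\EE$, and then the terms of the SHE are unbounded for $|z|<R$. The same lemma gives $C_n=O(R^nn^{-3/2})$, hence convergence for $|z|\ge R$. It remains to show that $\EE$ is small.

\emph{The perturbations.} Choose $\nu\in\{0,1\}$ with $\beta_\nu-\nu=\beta_m$, and put $\gamma=\beta_\nu$. Fix a nonzero $\chi\ge0$ in $C_c^\infty(1,2)$ and let $\Lambda=\{l!:l\ge4\}$. For a bounded real sequence $(\tau_n)_{n\in\Lambda}$ put
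\[
b=\sum_{n\in\Lambda}\tau_nb_n,\qquad b_n(x)=n^{\frac12-\gamma}\chi(\sqrt n\,x)\,\Re(\omega_ne^{inx}).
\]
With $d=\big||k|-n\big|/\sqrt n$ we have $|\hat b_n(k)|\lesssim n^{-\gamma}(1+d)^{-\gamma-1}$ and $1+|k|\le2n(1+d)$. So $(1+|k|)^\gamma|\hat b_n(k)|$ is $O(1)$ for $|k|\in[n/2,2n]$ and $O(n^{-1/2})$ elsewhere. These intervals are disjoint, so $b\in\HH_\gamma$. If $\nu=1$, then $\gamma>2$ and also $|b(x)|\lesssim|x|^\beta$. Thus the pair with $b$ in position $\nu$ and $0$ in the other position lies in $X$. Let $Y$ be the infinite-dimensional space of such pairs for which $l\mapsto\tau_{l!}$ is periodic.

\emph{Infinite codimension.} Suppose that $f,\tilde f\in\EE$ and $\tilde f-f\in Y$. By the mean value theorem and the identity $f_0(\tilde h-h)=(\tilde f_1-f_1)-\tilde h(\tilde f_0-f_0)$,
\[
\tilde f_0e^{-N\tilde F}-f_0e^{-NF}=(\tilde f_0-f_0)\big(e^{-N\tilde F}+N\tilde he^{-N\xi}\big)-(\tilde f_1-f_1)Ne^{-N\xi},
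\]
with $\xi(x)$ between $F(x)$ and $\tilde F(x)$. Since $\beta>2$, this gives
\[
I_n(\tilde f)-I_n(f)=(-n)^\nu\,\Re\Big[\omega_n\int b\,e^{inx}M_n\,dx\Big],
\]
where $|M_n(x)|\lesssim e^{-cnx^2/4}$ and $M_n(y/\sqrt n)\to e^{-cy^2}$ for each $y$. Let $n\to\infty$ in $\Lambda$. By dominated convergence and the Riemann--Lebesgue lemma,
\[
n^\gamma\omega_n\int b_ne^{inx}M_n\,dx=\frac12\int\chi(y)\big(1+\omega_n^2e^{2i\sqrt n\,y}\big)M_n\Big(\frac y{\sqrt n}\Big)dy\longrightarrow K:=\frac12\int\chi\,e^{-cy^2}dy>0 .
\]
The other bumps are negligible, because
\[
n^\gamma\sum_{m\in\Lambda\setminus\{n\}}\int|b_mM_n|\,dx\lesssim\sum_{m\in\Lambda\setminus\{n\}}\Big(\frac nm\Big)^\gamma e^{-cn/(4m)}\lesssim\sum_{m\in\Lambda\setminus\{n\}}\min\Big\{\frac nm,\frac mn\Big\}\longrightarrow0 .
\]
Hence $n^{\beta_m}(I_n(\tilde f)-I_n(f))=(-1)^\nu K\tau_n+o(1)$. The left side tends to zero, so $\tau_n\to0$. By periodicity $\tau=0$, that is, $\tilde f=f$.

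\emph{Meagreness.} The admissible pairs form a countable union of closed sets of the form
\[
\{f\in X:\ |f_1|\le L|x|^\beta|f_0|\text{ on }[-\delta,\delta]\},\qquad L\delta^{\beta-2}\le c/2 .
\]
On each of them $I_n$ is continuous, by dominated convergence. So $\EE$ is a Borel set, and therefore differs from an open set $U$ by a meagre set. If $U$ were nonempty, so would be $U\cap(U+w)$ for a small nonzero $w\in Y$. By Baire's theorem $\EE$ would meet $\EE+w$, which we have just excluded. Hence $\EE$ is meagre.\qed

\section{The higher powers of $h$}\label{High}

\begin{Proposition}\label{P}
Under \eqref{F}, \eqref{H}, \eqref{lim} and \eqref{ND}, $n^jW_n(h^jf_0)=o(n^{-\beta_m})$ for every $j\ge2$.
\end{Proposition}

Since $h^jf_0=f_1^j/f_0^{j-1}$, we have to divide by $f_0$, and we do so one scale at a time. For $u$ defined near $0$, except possibly at $0$, write $u\in S_\gamma^a$ if
\[
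\|\chi(y)\,u(ty)\|_\gamma=O(t^{a-\eta})\quad(t\downarrow0)\qquad\text{for all }\eta>0,\ \chi\in C_c^\infty(\RR\setminus\{0\}).
\]
Such a function is $O(|x|^{a-\eta})$. The class $S_\gamma^a$ grows when $a$ or $\gamma$ decreases, and it contains the rational functions that are $O(|x|^a)$ at $0$. In the convolution $(\hat u*\hat w)(k)$ one of the two frequencies has modulus at least $|k|/2$, so $\|uw\|_\gamma\lesssim\|u\|_\gamma\|w\|_\gamma$. Hence $S_\gamma^aS_\gamma^{a'}\subset S_\gamma^{a+a'}$.

\begin{Lemma}\label{L3}
\begin{enumerate}
\item[(i)] If $f\in\HH_\gamma$ and $T$ consists of the terms of degree less than $\gamma-1$ of its Taylor expansion at $0$, then $f-T\in S_\gamma^{\gamma-1}$.
\item[(ii)] If $u\in S_\gamma^a$ and $|u|\gtrsim|x|^a$ near $0$, then $1/u\in S_\gamma^{-a}$.
\item[(iii)] If $u$ is bounded on $\RR$ and $u\in S_\gamma^{\gamma-1+l\beta}$ with $l\ge1$, then $W_n(u)=o(n^{-\gamma-l})$.
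\end{enumerate}
\end{Lemma}

\begin{proof}
(i) With $E(z)=e^{iz}-\sum_{0\le l<\gamma-1}(iz)^l/l!$ and $0<t\le1/2$,
\begin{equation}\label{Tay}
(f-T)(ty)=\frac{t^{\gamma-1}}{\sqrt{2\pi}}\int t^{-\gamma}\hat f(k/t)\,E(ky)\,dk,\qquad|t^{-\gamma}\hat f(k/t)|\le\frac{\|f\|_\gamma}{(t+|k|)^\gamma}.
\end{equation}
For $|k|\le1$ and bounded $y$, the function $E(ky)$ and each of its $y$-derivatives are $O(|k|^{\gamma-1})$. The integral over $|k|>1$ is an element of $\HH_\gamma$ plus a polynomial, with norm and coefficients $\lesssim\|f\|_\gamma$. So for every $\chi\in C_c^\infty(\RR)$,
\begin{equation}\label{zoom}
\|\chi(y)(f-T)(ty)\|_\gamma\lesssim t^{\gamma-1}\log(1/t)\,\|f\|_\gamma .
\end{equation}

(ii) Let $U(y)=t^{-a}\tilde\chi(y)u(ty)$, where $\tilde\chi\in C_c^\infty(\RR\setminus\{0\})$ equals $1$ near $\operatorname{supp}\chi$. Then $\|U\|_\gamma\lesssim t^{-\eta}$, and $|U|\gtrsim1$ near $\operatorname{supp}\chi$. Put $\kappa=\frac12\min\{1,\gamma-1\}$ and $\ell=t^{2\eta/\kappa}$. For each $\zeta\in C_c^\infty(\RR)$, \eqref{zoom} applied to translates of $U$ gives, uniformly in $y_0$,
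\[
\|\zeta(y)\,(U(y_0+\ell y)-U(y_0))\|_\gamma\lesssim\ell^\kappa t^{-\eta}\to0 .
\]
By the geometric series, $\|\zeta(y)/U(y_0+\ell y)\|_\gamma=O(1)$ for $y_0$ near $\operatorname{supp}\chi$. Undoing the dilation multiplies the norm by at most $\ell^{1-\gamma}$. A partition of unity with $O(1/\ell)$ terms now gives $\|\chi/U\|_\gamma\lesssim\ell^{-\gamma}=t^{-2\gamma\eta/\kappa}$, and $\eta$ is arbitrary.

(iii) Choose $\chi\in C_c^\infty(\RR\setminus\{0\})$ with $\sum_{t\in2^{\mathbb Z}}\chi(x/t)^2=1$ for $x\ne0$. The part of $W_n(u)$ outside a fixed neighborhood of $0$ decays faster than any power of $n$. The piece belonging to a small $t$ is
\[
t\int\chi(y)u(ty)\cdot\chi(y)\psi_n(\sqrt n\,ty)\;e^{inty}\,dy .
\]
The two factors have $\HH_\gamma$ norms $O(t^{\gamma-1+l\beta-\eta})$ and $O((1+\sqrt n\,t)^{-L})$, for any $L$. So the piece is $O(n^{-\gamma}t^{l\beta-\eta}(1+\sqrt n\,t)^{-L})$. The sum over $t$ is $O(n^{-\gamma-(l\beta-\eta)/2})$, and $\beta>2$.
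\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $T_0,T_1$ be the polynomials of Lemma \ref{L3}(i) for $f_0\in\HH_{\beta_0}$ and $f_1\in\HH_{\beta_1}$. Let $\mu$ be the order of vanishing of $T_0$ at $0$, or $\mu=\beta_0-1$ if $T_0=0$. By (i) and \eqref{ND}, $f_0\in S_{\beta_0}^\mu$ and $|f_0|\gtrsim|x|^\mu$. By (ii), $1/f_0\in S_{\beta_0}^{-\mu}$.

Next, $f_1=hf_0=O(|x|^{\mu+\beta-\eta})$. Take $\psi\ne0$ with $0\le\hat\psi\in C_c^\infty(1,2)$. In the identity
\[
\int f_1(x)\psi(nx)\,dx=\int\hat f_1(-n\xi)\hat\psi(\xi)\,d\xi
\]
the left side is $O(n^{-1-\mu-\beta+\eta})$, while the right side has exact order $n^{-\beta_1}$ because $a_1\ne0$. Thus $\mu+\beta\le\beta_1-1$. By (i), $T_1=O(|x|^{\mu+\beta-\eta})$ for every $\eta>0$, and so both $T_1$ and $f_1$ lie in $S_{\beta_1}^{\mu+\beta}$.

If $T_0\ne0$, write, near $0$,
\[
h^jf_0=\frac{T_1^j}{T_0^{j-1}}+\frac{f_1^j-T_1^j}{T_0^{j-1}}+f_1^j\,\frac{T_0^{j-1}-f_0^{j-1}}{(T_0f_0)^{j-1}} .
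\]
The first term is analytic at $0$. Factoring out $f_1-T_1$ shows that the second lies in $S_{\beta_1}^{\beta_1-1+(j-1)\beta}$. Factoring out $f_0-T_0$ shows that the third lies in $S_{\beta_m}^{\beta_0-1+j\beta}\subset S_{\beta_m}^{\beta_m-1+j\beta}$. If $T_0=0$, then $h^jf_0=f_1^j/f_0^{j-1}$ itself lies in this last class.

Multiply by a cutoff with small support, which changes $W_n(h^jf_0)$ by less than any power of $1/n$. By Lemma \ref{L2} the analytic term is equally negligible. By (iii) the other two contribute $o(n^{-\beta_1-j+1})$ and $o(n^{-\beta_m-j})$.
\end{proof}

\section{Further discussion: the lower bound on $g$}\label{Further}

We verify the first item of the Note. If $T_0\neq0$, then \eqref{ND} follows from Lemma \ref{L3}(i). If $T_0=0$, then, $f_0$ being real, \eqref{Tay} gives
\[
t^{1-\beta_0}f_0(\pm t)=\sqrt{2/\pi}\;\Re\int_0^\infty t^{-\beta_0}\hat f_0(-k/t)\,E(\mp k)\,dk .
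\]
If $\beta_0$ is not an integer, dominated convergence shows that, as $t\downarrow0$, the integral tends to
\[
a_0\int_0^\infty k^{-\beta_0}E(\mp k)\,dk=a_0\,\Gamma(1-\beta_0)\,e^{\pm i\pi(\beta_0-1)/2}.
\]
If $\beta_0$ is an integer, the range $t<k<1$ dominates, and the integral is asymptotic to $a_0(\mp i)^{\beta_0-1}\log(1/t)/(\beta_0-1)!$. In both cases \eqref{ND} holds if $a_0\notin e^{\pm i\pi\beta_0/2}\,\RR$.

\section{Appendix: the three corrections}\label{App}

Each example satisfies the hypotheses of \cite[Theorem 1, part 2]{CCOB}. We prescribe the data near the peak; after changing the sign of $g$, they are realized by axisymmetric planets with nonnegative density. We use the standard fact that the Fourier transform of $\phi\,x_+^{a-1}$, $a>0$, is asymptotic to $\Gamma(a)(ik)^{-a}/\sqrt{2\pi}$ as $|k|\to\infty$.

\medskip
\emph{(a) A continuous profile is not enough for part 2.} Let $g=1+|x|^{5/2}$ and $h=|x|^3$. Then $\beta_0=7/2$ and $\beta_1=4$, and for $p\equiv1$ formula \eqref{asym} gives $D_n=O(n^{-3})$. Now take $p=1+s|x|^{1/2}/g$, which leaves $g$ and $h$ unchanged. Up to exponentially small terms, this adds $D_n'/N$ to $D_n$, where $D_n'$ belongs to the data $g=|x|^{1/2}$, $h=|x|^3$, $p\equiv1$. Theorem \ref{T} applies to these data with $\beta_m=3/2$. Since $0<\theta_0<\pi$, $\Re(a\omega_n)$ does not tend to zero for any $a\ne0$. Hence $\limsup n^{5/2}|D_n|>0$, and \eqref{asym} fails.

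\medskip
\emph{(b) Condition \eqref{ND} cannot be omitted, even for $p\equiv1$.} Let $c=1$, and let $0\le\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi(0)=1$. For large $m\in\Lambda$ choose $x_m=-m^{-1/2}+O(1/m)$ with $\omega_me^{imx_m}=1$. Put
\[
q_m=1+m^2(x-x_m)^2,\qquad g_m=m^{-5}\chi\big(\sqrt m\,(x-x_m)\big)\,q_m,\qquad g=x_+^7+\sum_mg_m .
\]
Let $h$ be continuous, with $0\le h\lesssim|x|^3$, $h=x^3$ for $x>0$, and $h=m^{-3/2}/q_m$ on $\operatorname{supp}g_m$. The functions $g_m$ and $hg_m$ lie in $C_c^\infty$, and by scaling $\|g_m\|_8\lesssim m^{-1/2}$ and $\|hg_m\|_{11}\lesssim m^{-3/2}$. Their sums converge in these norms, so \eqref{H} and \eqref{lim} hold with $\beta_0=8$ and $\beta_1=11$. Formula \eqref{asym} would give $D_n=O(n^{-8})$.

The expansion \eqref{exp} does not use \eqref{ND}. By Lemma \ref{L2}, its terms with $j=0,1$ are $O(n^{-8})$, and so is the part $x>0$ of every other term. For $j\ge2$ we have $\int h^jg_m\lesssim m^{-6-3j/2}$, so $g_m$ contributes
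\[
O\big(n^{-6-j/2}(n/m)^{6+3j/2}e^{-n/(9m)}\big)
\]
to the $j$th term. For $n\in\Lambda$ these contributions sum to $o(n^{-7})$, as in \S\ref{Part1}, apart from the one with $j=2$ and $m=n$. Substituting $u=n(x-x_n)$ in that one, we find, along $\Lambda$,
\[
n^7D_n\longrightarrow\frac1{2e}\int\frac{e^{iu}}{1+u^2}\,du=\frac\pi{2e^2}\ne0 .
\]

\medskip
\emph{(c) The factor $1+o(1)$ cannot stand outside the real part.} Take $g=1+|x|^{5/2}$, $h=|x|^3$, $p\equiv1$ and $\theta_0=\pi/2$. Then $\omega_n=i^n$ and $a_0,a_1$ are real, so the printed formula asserts that $C_n=0$ for all large odd $n$. Add a small homogeneous ball of mass $M$ inside the planet, centered on the axis at $z_1\neq0$. This leaves $g$ and $h$ unchanged and adds $-GMz_1^n\ne0$ to every $C_n$. The assertion cannot hold for both planets.

\begin{thebibliography}{9}

\bibitem{CCOB} O. Costin, R. D. Costin, C. Ogle and M. Bevis, \emph{On the domain of convergence of spherical harmonic expansions}, Commun. Math. Phys. 389 (2022); arXiv:2011.05709.

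\bibitem{CCDDO} O. Costin, R. D. Costin, M. Drake, G. V. Dunne and C. Ogle, \emph{On the properties of the potential and the spherical harmonic expansions for general planets}, arXiv:2611.00389.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{Norm-controlled inversion in smooth Banach algebras, II}, arXiv:1211.2974.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992), 217--238.

\bibitem{OCB} C. Ogle, O. Costin and M. Bevis, \emph{Non-convergence of the spherical harmonic expansion of gravitational potential below the Brillouin sphere; the continuous case}, arXiv:2011.04724.

\bibitem{Pettis} B. J. Pettis, \emph{On continuity and openness of homomorphisms in topological groups}, Ann. of Math. 52 (1950), 293--308.

\bibitem{Szego} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, RI, 1975.

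\end{thebibliography}

\end{document}
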